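\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\arabic{enumi})}}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Hup}{\mathbf{C}^+}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ee}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Free perpetuities with arbitrary self-adjoint coefficients:\\ existence and tails}
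\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the existence problem for the free perpetuity equation $X\overset{d}{=}A^{1/2}XA^{1/2}+B$, where $X$ is free from the pair $(A,B)$, $A\ge0$ and $B=B^*$. Apart from explicit degenerate cases, a solution exists if and only if $\tau(A)\le1$ and $\tau(\log^+|B|)<\infty$, and it is unique. We then prove a free Kesten theorem in the critical case $\tau(A)=1$, with $A$ of finite variance, without the positivity or symmetry assumptions of earlier work. If $B$ is of stable type with index $\gamma\in(0,2]$, the solution has tail index $\gamma/2$, and we compute the constants for both tails. The main tools are the $T$-transform of an arbitrary measure on the real line and subordination functions obtained as Denjoy--Wolff points.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

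A perpetuity is a solution of the distributional equation $X\overset{d}{=}AX+B$, in which $X$ is independent of the random vector $(A,B)$. The classical theory rests on two results. The first is the necessary and sufficient condition for existence, due to Vervaat \cite{Ver79} and, in final form, to Goldie and Maller \cite{GM00}. The second is the theorem of Kesten \cite{Kes73} and Goldie \cite{Gol91}, which shows that $X$ can have power tails even when $A$ and $B$ are bounded.

The counterpart in free probability is the equation
\begin{equation}\label{eq:perp}
X\overset{d}{=}A^{1/2}XA^{1/2}+B,\qquad X\text{ free from }(A,B),
\end{equation}
where $A\ge0$ and $B=B^*$ need be neither free nor commuting. Its systematic study was begun by Belinschi, Ko{\l}odziejek and Szpojankowski \cite{BKS25}. They gave sufficient conditions for existence in the regimes $\tau(A)<1$ and $\tau(A)=1$, developed subordination for the equation, and found the power tails at $\tau(A)=1$ in the one-sided and the symmetric case. A random matrix version appears in \cite{GBL21}, and a finite free version in \cite{LK26}. To our knowledge, two basic problems have remained open: to find a necessary and sufficient condition for existence, and to determine the critical tails when $B$ is neither one-sided nor symmetric.

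We address both problems with the method of Arizmendi, Hasebe and Kitagawa \cite{AHK26}, who made free multiplicative convolution accessible for measures with no sign, symmetry or moment restriction. Their $T$-transform turns the iteration of $X\mapsto A^{1/2}XA^{1/2}$ into multiplication by the powers of one increasing function, and this drives the existence theory. Their construction of subordination functions, through the continuity of Denjoy--Wolff points, gives the equation from which we extract the tails.

\subsection{Basic notations, concepts and transforms}

Let $(\MM,\tau)$ be a von Neumann algebra with a faithful normal tracial state, enlarged by free products when necessary. All operators are affiliated with $\MM$ and may be unbounded. We fix $A\ge0$ and $B=B^*$, with laws $\alpha$ and $\beta$. The value $\tau(A)=\infty$ is allowed.

We write $\Prob(\RR)$ and $\Prob(\RR_{\ge0})$ for the probability measures on $\RR$ and on $[0,\infty)$. For $\mu\in\Prob(\RR)$, let $\Theta\mu$ be the law of $A^{1/2}XA^{1/2}+B$, where $X$ has law $\mu$ and is free from the algebra generated by $A$ and $B$. A \emph{perpetuity} is a fixed point of $\Theta$. Given free copies $(A_k,B_k)$, $k\ge1$, of the pair $(A,B)$, put
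\[
\Pi_0=1,\qquad \Pi_n=A_1^{1/2}\cdots A_n^{1/2},\qquad S_n=\sum_{k=1}^n\Pi_{k-1}B_k\Pi_{k-1}^*.
\]
If $X$ has law $\mu$ and is free from all these pairs, then $S_n+\Pi_nX\Pi_n^*$ has law $\Theta^n\mu$.

The pair $(A,B)$ is called \emph{degenerate} if $B=x(1-A)$ for some $x\in\RR$. Equivalently, some point mass is a perpetuity. More generally,
\begin{equation}\label{eq:shift}
X\text{ solves \eqref{eq:perp} for }(A,B)\iff X+x\text{ solves \eqref{eq:perp} for }(A,B+x(1-A)).
\end{equation}

On the upper half-plane $\Hup$ we use the transforms
\[
G_\mu(z)=\int\frac{\di\mu(x)}{z-x},\qquad h_\mu(z)=z-\frac1{G_\mu(z)},\qquad
\Psi_\mu(z)=zG_\mu(z)-1=\int\frac{x}{z-x}\di\mu(x).
\]
Both $h_\mu(z)$ and $z\Psi_\mu(z)$ take values in $\CC^-\cup\RR$, and both are $o(|z|)$ as $z\to\infty$ nontangentially.

\subsection{Existence and uniqueness}

If $A=0$, the only perpetuity is $\beta$. If $A=1$, the equation reads $\mu=\mu\boxplus\beta$, which forces $B=0$, and then every $\mu$ is a solution. Our first theorem covers all other pairs.

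\begin{theorem}\label{thm:existence}
Suppose that $A\ne0$ and $A\ne1$.
\begin{enumerate}
\item If $B=x(1-A)$ with $x\in\RR$, then $\delta_x$ is the only perpetuity.
\item If $(A,B)$ is not degenerate, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] a perpetuity exists;
\item[\rm(b)] the sequence $S_n$ converges in measure;
\item[\rm(c)] $\tau(A)\le1$ and $\tau(\log^+|B|)<\infty$.
\end{enumerate}
In this case the perpetuity is unique, it is the law of $\lim_nS_n$, and $\Theta^n\mu$ converges weakly to it for every $\mu\in\Prob(\RR)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:existence}. The sufficiency of (c) overlaps with the existence results of \cite{BKS25}. The point of the theorem is that this one condition is sufficient, also at $\tau(A)=1$, and necessary, with no assumption on the signs or the joint distribution.

\begin{remark}
In the classical equation, a multiplier with an atom at $0$ gives a solution for every $B$. In the free equation the logarithmic moment is needed however large the kernel of $A\neq0$ is.
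\end{remark}

\subsection{Tails in the critical case}

We now assume that
\begin{equation}\label{eq:critical}
\tau(A)=1,\qquad v:=\Var(A)=\tau(A^2)-1\in(0,\infty).
\end{equation}
We say that $B\ne0$ is of \emph{stable type $(\gamma,\vartheta)$} if the function $\ell(y):=|\Psi_\beta(\iu y)|$ varies regularly at infinity with index $-\gamma<0$, and
\begin{equation}\label{eq:type}
\Psi_\beta(\iu y)\sim-e^{\iu\vartheta}\ell(y),\qquad y\to\infty .
\end{equation}
Since $-\Re\Psi_\beta(\iu y)=\int x^2(x^2+y^2)^{-1}\di\beta(x)$, we have $\gamma\le2$, and we may take $|\vartheta|\le\pi/2$. The definition includes every integrable $B$ with nonzero mean, every nonzero centred $B$ with finite variance, and the heavy-tailed laws of Example \ref{ex:RV}.

\begin{theorem}\label{thm:tails}
Assume \eqref{eq:critical} and let $B$ be of stable type $(\gamma,\vartheta)$. If $\tau(B^2)<\infty$ and $\tau(B)=0$, assume also that $\tau(AB)=0$. Then there is a unique perpetuity $\mu$. It satisfies
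\begin{equation}\label{eq:root}
\Psi_\mu(\iu y)\sim-e^{\iu\vartheta/2}\sqrt{\frac{2\ell(y)}{\gamma v}},\qquad y\to\infty,
\end{equation}
and
\begin{equation}\label{eq:tails}
\lim_{t\to\infty}\frac{\mu(\{x:\pm x>t\})}{\sqrt{\ell(t)}}
=\frac{2}{\pi\gamma}\sqrt{\frac{2}{\gamma v}}\,\sin\Big(\frac{\gamma\pi}{4}\pm\frac{\vartheta}{2}\Big).
\end{equation}
\end{theorem}

The condition $\tau(AB)=0$ is only a normalization, which can be achieved by \eqref{eq:shift}. Removing it gives the free Kesten theorem for general $B$.

\begin{corollary}\label{cor:kesten}
Assume \eqref{eq:critical} and $\tau(|B|)<\infty$, and let $\mu$ be the perpetuity.
\begin{enumerate}
\item If $\tau(B)>0$, then
\[
\lim_{t\to\infty}\sqrt t\,\mu((t,\infty))=\frac2\pi\sqrt{\frac{2\tau(B)}{\Var(A)}},\qquad
\lim_{t\to\infty}\sqrt t\,\mu((-\infty,-t))=0 .
\]
If $\tau(B)<0$, the same holds with $|\tau(B)|$ in place of $\tau(B)$ and the two tails exchanged.
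\item If $\tau(B)=0$ and $\tau(B^2)<\infty$, then, with $\Cov(A,B)=\tau(AB)$,
\[
\lim_{t\to\infty}t\,\mu((t,\infty))=\lim_{t\to\infty}t\,\mu((-\infty,-t))
=\frac{\sqrt{\Var(A)\Var(B)-\Cov(A,B)^2}}{\pi\Var(A)} .
\]
The limit vanishes only for degenerate pairs.
\end{enumerate}
\end{corollary}

The case $B\ge0$ of (1) and the symmetric case of (2) are the situations studied in \cite{BKS25}. The corollary shows that the exponent is decided by the mean of $B$ alone. In (2) the two tails are asymptotically equal, however asymmetric $B$ is. The proofs are in Section \ref{sec:tails}. We do not treat tails when $A$ has infinite variance, and when a sine in \eqref{eq:tails} vanishes we do not identify the order of the smaller tail.

\subsection{Subordination functions}

For $z\in\Hup$ and $f\in\CC^-\cup\RR$, the operator $z-B-fA$ has imaginary part at least $\Im z$. It therefore has an inverse
\[
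R(z,f):=(z-B-fA)^{-1},\qquad \|R(z,f)\|\le1/\Im z .
\]

\begin{proposition}\label{prop:sub}
Suppose that $0<\tau(A)<\infty$, and let $\mu\in\Prob(\RR)$. There is an analytic map $\omega\colon\Hup\to\Hup$ such that, with $f=h_\mu(\omega(z))$,
\begin{equation}\label{eq:sub}
G_{\Theta\mu}(z)=\tau(R(z,f)),\qquad \frac1{\omega(z)-f}=G_\mu(\omega(z))=\tau(AR(z,f)).
\end{equation}
Moreover, $\omega(\iu y)\sim\iu y/\tau(A)$ as $y\to\infty$.
\end{proposition}

Subordination relations of this form are due to Lehner and Szpojankowski \cite{LS21} and to \cite{BKS25}, and we do not claim them as new. We need them when $A$, $B$ and $X$ are all unbounded and $X$ has no sign, so Section \ref{sec:sub} gives a proof along the lines of \cite[Section 3]{AHK26}.

\subsection*{Outline of the paper}
Section \ref{sec:pre} collects the facts that we use about affiliated operators, the $T$-transform and Denjoy--Wolff points, together with a Tauberian lemma. Theorem \ref{thm:existence} is proved in Section \ref{sec:existence}, and Proposition \ref{prop:sub} in Section \ref{sec:sub}. Section \ref{sec:tails} contains the proofs of the tail asymptotics and two examples.

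\section{Preliminaries}\label{sec:pre}

\subsection{Affiliated operators}

For self-adjoint $Y$, put $n_Y(t)=\tau(\mathbf 1_{(t,\infty)}(Y))$. The following facts are standard; see \cite{FK86,BV93}. The affiliated operators form a complete topological $*$-algebra for convergence in measure. For self-adjoint operators, convergence in measure implies weak convergence of the laws, and the converse holds when the limit is $0$. We have $n_Y\le n_Z$ whenever $Y\le Z$, and for $s,t>0$,
\begin{equation}\label{eq:FK}
n_{|Y+Z|}(s+t)\le n_{|Y|}(s)+n_{|Z|}(t),\qquad n_{|YZ|}(st)\le n_{|Y|}(s)+n_{|Z|}(t).
\end{equation}
If $Y_n\to0$ in measure and $\sup_n\|Y_n\|<\infty$, then $\tau(ZY_n)\to0$ for $Z\in L^1(\tau)$, and $\|ZY_n\|_2\to0$ for $Z\in L^2(\tau)$. We refer to this as \emph{bounded convergence}.

The first lemma is Ostrowski's quantitative law of inertia \cite{Ost59}. It holds for any finite trace, normalized or not.

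\begin{lemma}\label{lem:inertia}
Let $e$ be a projection. Suppose that $Y=Y^*=eYe$, $Z=Ze$, and $Z^*Z\ge ce$ with $c>0$. Then $n_{ZYZ^*}(ct)\ge n_Y(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
By the polar decomposition we may replace $Z$ by $P=|Z|$ and work in the corner with unit $e$, where $P$ is invertible. For self-adjoint $H$ in this corner we have $PHP\le PH_+P$, and the support of $PH_+P$ has trace $n_H(0)$. Hence $n_{PHP}(0)\le n_H(0)$, and the same argument with $P^{-1}$ gives equality. The claim now follows from
\[
PYP-cte=P(Y-ctP^{-2})P\ge P(Y-te)P.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compress}
Let $0\le W\le1$, and let $p$ be a projection of trace $1/N$, $N\in\mathbf N$, which is free from $W$. Then $pWp\ge(\tau(W)-3/\sqrt N)\,p$.
\end{lemma}

\begin{proof}
By \cite{NS96}, the law of $NpWp$ in $(p\MM p,N\tau)$ is that of a sum of $N$ free copies of $W$. Voiculescu's inequality \cite{Voi86} states that $\|\sum Y_i\|\le\max\|Y_i\|+2(\sum\tau(Y_i^2))^{1/2}$ for free, centred, self-adjoint $Y_i$. So this sum differs from $N\tau(W)$ by at most $1+2\sqrt N\le3\sqrt N$ in norm.
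\end{proof}

\subsection{$T$-transform}

Following \cite{AHK26}, the $T$-transform of $\mu\in\Prob(\RR)$ is a boundary value attached to the free convolution powers of $\mu$:
\[
T_\mu(-s)=-s\lim_{z\to0,\ z\in\CC^-}\frac1{G_{\mu^{\boxplus1/s}}(z)},\qquad0<s<1 .
\]
In particular $T_{\delta_a}\equiv a$.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{AHK26}}]\label{thm:T}
The limit above exists and is finite, and the following hold.
\begin{enumerate}
\item $T_{\mu\boxtimes\nu}=T_\mu T_\nu$ for $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$.
\item $T_\mu(-s)\ne0$ if and only if $s<1-\mu(\{0\})$.
\item The restriction of $T_\mu$ to any interval $(-\ee,0)$ determines $\mu$.
\item $\mu_n\to\mu$ weakly if and only if $T_{\mu_n}\to T_\mu$ pointwise on $(-1,0)$.
\end{enumerate}
\end{theorem}

We use two consequences. By (4) and Prokhorov's theorem,
\begin{equation}\label{eq:tightT}
\sup_n|T_{\mu_n}(-s)|<\infty\quad\text{for every tight sequence }(\mu_n)\text{ and every }s\in(0,1).
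\end{equation}
By (1), if $X$ has law $\mu$ and is free from $A_1,\dots,A_n$ jointly, then
\begin{equation}\label{eq:iterT}
\text{the law of }\Pi_nX\Pi_n^*\text{ has $T$-transform }T_\mu T_\alpha^{\,n}.
\end{equation}

For $\nu\in\Prob(\RR_{\ge0})$, the function $T_\nu$ is the reciprocal of the usual $S$-transform, extended by zero. Put $J_\nu(y)=\int x(x+y)^{-1}\di\nu(x)$ for $y>0$. Then, for $0<s<1$,
\begin{equation}\label{eq:JT}
J_\nu(y)=s\iff T_\nu(-s)=\frac{sy}{1-s}.
\end{equation}
The function $T_\nu$ is nonnegative and nondecreasing on $(-1,0)$, and its limit at $0$ is the mean of $\nu$, possibly infinite. It is strictly increasing where it is positive, unless $\nu$ is a point mass; see \cite{BV93,HM13}. Consequently,
\begin{equation}\label{eq:less1}
\tau(A)\le1\text{ and }A\ne1\quad\Longrightarrow\quad 0\le T_\alpha<1\text{ on }(-1,0).
\end{equation}
Under \eqref{eq:critical} we have $J_\alpha(y)=y^{-1}-(1+v)y^{-2}+o(y^{-2})$, so \eqref{eq:JT} gives
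\begin{equation}\label{eq:Texp}
T_\alpha(-s)=1-vs+o(s),\qquad s\downarrow0 .
\end{equation}

\subsection{Denjoy--Wolff points}

If an analytic self-map of $\Hup$ other than the identity has a fixed point in $\Hup$, that point is unique and is the Denjoy--Wolff point of the map. We need the following two results, both recalled in \cite{AHK26}.

\begin{theorem}\label{thm:DW}
\begin{enumerate}
\item \textup{\cite[Theorem 2.4]{BB07}} Let $(z,w)\mapsto\Phi_z(w)$ be analytic from $\Hup\times\Hup$ to $\Hup$. Suppose that some $\Phi_z$ has a fixed point in $\Hup$ and is not an automorphism. Then there is a unique analytic $\omega\colon\Hup\to\Hup$ with $\Phi_z(\omega(z))=\omega(z)$ for all $z$.
\item \textup{\cite{Hei41}} If analytic self-maps of $\Hup$ converge pointwise to a self-map other than the identity, then their Denjoy--Wolff points converge to that of the limit.
\end{enumerate}
\end{theorem}

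\subsection{A Tauberian lemma}

\begin{lemma}\label{lem:tauber}
Let $\mu\in\Prob(\RR)$. Suppose that $\Psi_\mu(\iu y)\sim-e^{\iu\theta}k(y)$ as $y\to\infty$, where $k>0$ varies regularly with index $-a$ and $0<a\le1$. Then
\[
\lim_{t\to\infty}\frac{\mu(\{x:\pm x>t\})}{k(t)}=\frac{\sin(a\pi/2\pm\theta)}{\pi a}.
\]
\end{lemma}

\begin{proof}
Let $\mu_t$ be the image of $\mu$ under $x\mapsto x/t$, and put $N_t(z)=z\Psi_\mu(tz)/k(t)$. Then
\[
-\Im N_t(z)=\Im z\int\frac{1+u^2}{|z-u|^2}\di\nu_t(u),\qquad
\di\nu_t(u):=\frac{u^2}{1+u^2}\,\frac{\di\mu_t(u)}{k(t)} .
\]
Thus $-N_t$ is a Pick function with Nevanlinna measure $\nu_t$. On the imaginary axis $N_t$ converges to $N(z)=-e^{\iu\theta}z(\iu/z)^a$. By Vitali's theorem the convergence is locally uniform on $\Hup$. Hence $\nu_t$ converges weakly on $\RR\cup\{\infty\}$ to the Nevanlinna measure of $-N$.

This measure has no mass at $\infty$, because $N(\iu y)=o(y)$. By Stieltjes inversion it is absolutely continuous, with density
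\[
\frac{|u|^{1-a}\sin(a\pi/2\pm\theta)}{\pi(1+u^2)}\qquad\text{for }\pm u>0 .
\]
Integrating the bounded function $(1+u^2)u^{-2}\mathbf 1_{\{\pm u>1\}}$ gives the result.
\end{proof}

\section{Existence of perpetuities: proof of Theorem \ref{thm:existence}}\label{sec:existence}

Throughout this section $A\ne0$ and $A\ne1$.

\subsection{A uniform tail estimate}

At $\tau(A)=1$ the map $\nu\mapsto\nu\boxtimes\alpha$ preserves the mean. The next lemma shows that it still contracts at a geometric rate once a mass $\ee$ is disregarded.

\begin{lemma}\label{lem:contract}
Let $0<\ee<1-\alpha(\{0\})$ and $\kappa=T_\alpha(-\ee)$. For all $\nu\in\Prob(\RR_{\ge0})$ and $y>0$,
\[
J_{\nu\boxtimes\alpha}(y)\le\max\{\ee,\,J_\nu(y/\kappa)\}.
\]
\end{lemma}

\begin{proof}
Suppose that $s:=J_{\nu\boxtimes\alpha}(y)>\ee$. By \eqref{eq:JT} and multiplicativity,
\[
T_\nu(-s)T_\alpha(-s)=\frac{sy}{1-s}.
\]
Hence $0<T_\alpha(-s)\le\kappa$. A second use of \eqref{eq:JT} gives $s=J_\nu(y/T_\alpha(-s))\le J_\nu(y/\kappa)$.
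\end{proof}

\begin{proposition}\label{prop:tail}
With $\ee$ and $\kappa$ as in Lemma \ref{lem:contract}, for all $n\ge0$ and $t>0$,
\begin{equation}\label{eq:uniform}
n_{|S_n|}(t)\le4\ee+4\sum_{k\ge0}\int\frac{|x|}{|x|+t\kappa^{-k}}\di\beta(x).
\end{equation}
\end{proposition}

\begin{proof}
Define $S_n^+$ in the same way as $S_n$, with $|B_k|$ in place of $B_k$. Let $\nu_n$ be its law, and let $\beta^+$ be the law of $|B|$.

For positive operators $Y$ and $Z$ we have
\[
\tau\big(Y^{1/2}(y+Y+Z)^{-1}Y^{1/2}\big)\le\tau\big(Y(y+Y)^{-1}\big).
\]
Adding the same inequality with $Y$ and $Z$ exchanged shows that $Y\mapsto\tau(Y(y+Y)^{-1})$ is subadditive on positive operators. Together with Lemma \ref{lem:contract}, this yields
\[
J_{\nu_{n+1}}(y)\le J_{\beta^+}(y)+J_{\nu_n\boxtimes\alpha}(y)\le J_{\beta^+}(y)+\max\{\ee,J_{\nu_n}(y/\kappa)\}.
\]
Since $\nu_0=\delta_0$, induction gives $J_{\nu_n}(y)\le\ee+\sum_{k\ge0}J_{\beta^+}(y\kappa^{-k})$ for all $y>0$. Finally, $-S_n^+\le S_n\le S_n^+$, so that $n_{|S_n|}(t)\le2n_{S_n^+}(t)\le4J_{\nu_n}(t)$.
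\end{proof}

\subsection{Sufficiency and uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence} (1)}]
By \eqref{eq:shift} we may assume that $B=0$. A perpetuity $\mu$ then satisfies $T_\mu=T_\mu T_\alpha$. If $\mu\ne\delta_0$, Theorem \ref{thm:T} (2) gives $T_\alpha=1$ near $0$. By Theorem \ref{thm:T} (3) this means $A=1$, which is excluded.
\end{proof}

\begin{proof}[\textbf{Proof of (c)$\Rightarrow$(b)$\Rightarrow$(a), and of uniqueness}]
Assume (c). By \eqref{eq:less1}, the number $\kappa$ in Proposition \ref{prop:tail} belongs to $(0,1)$. For $t\ge1$,
\[
\sum_{k\ge0}\frac{|x|}{|x|+t\kappa^{-k}}\le\sum_{k\ge0}\min\{1,|x|\kappa^k\}\le C_\kappa(1+\log^+|x|).
\]
By dominated convergence, the series in \eqref{eq:uniform} tends to $0$ as $t\to\infty$. Since $\ee$ can be arbitrarily small, the laws $\mu_n$ of $S_n$ form a tight sequence.

We can write $S_{n+m}-S_n=\Pi_nS'\Pi_n^*$, where $S'$ has law $\mu_m$ and is free from the first $n$ pairs. By \eqref{eq:iterT}, the law of this difference has $T$-transform $T_{\mu_m}T_\alpha^{\,n}$. By \eqref{eq:tightT} and \eqref{eq:less1}, this tends to $0$ pointwise as $n\to\infty$, for any choice of $m=m(n)$. Theorem \ref{thm:T} (4) shows that $(S_n)$ is Cauchy in measure, which proves (b).

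Assume (b), and put $S=\lim_nS_n$. We have $S_{n+1}=A_1^{1/2}S_n'A_1^{1/2}+B_1$, where $S_n'$ is built from the pairs with index at least $2$. The sequence $(S_n')$ is the image of $(S_n)$ under a trace-preserving isomorphism. It therefore converges to an operator which has the law of $S$ and is free from $(A_1,B_1)$. So the law of $S$ is a perpetuity.

Finally, under (c), the $T$-transform $T_\mu T_\alpha^{\,n}$ tends to $0$ for every $\mu\in\Prob(\RR)$. Hence $\Pi_nX\Pi_n^*\to0$ in measure, and $\Theta^n\mu$ converges to the law of $S$. In particular, the perpetuity is unique.
\end{proof}

The estimate \eqref{eq:uniform} also gives the a priori bound needed in Section \ref{sec:tails}.

\begin{corollary}\label{cor:apriori}
Assume \eqref{eq:critical} and $\tau(|B|^p)<\infty$ for some $p\in(0,1]$. Then the perpetuity $\mu$ satisfies $\Psi_\mu(\iu y)=O(y^{-p/2})$ as $y\to\infty$.
\end{corollary}

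\begin{proof}
Use $|x|/(|x|+y)\le(|x|/y)^p$ in \eqref{eq:uniform} and let $n\to\infty$. This gives
\[
\mu(\{|x|>t\})\le4\ee+\frac{4\tau(|B|^p)}{t^p(1-\kappa^p)} .
\]
By \eqref{eq:Texp}, $1-\kappa^p\sim pv\ee$ as $\ee\downarrow0$. The choice $\ee=t^{-p/2}$ yields $\mu(\{|x|>t\})=O(t^{-p/2})$. It remains to note that $|\Psi_\mu(\iu y)|\le\int\min\{1,|x|/y\}\di\mu(x)$.
\end{proof}

\subsection{Necessity}

\begin{proof}[\textbf{Proof of (a)$\Rightarrow$(c)}]
Let $\mu$ be a perpetuity. It is not a point mass, because the pair is not degenerate.

\medskip\noindent
\textbf{Step 1.} We show that $\tau(A)\le1$ by symmetrization. Let $X$ and $X'$ have law $\mu$, and suppose that $X$, $X'$ and the pairs $(A_k,B_k)$ are free. The law $\rho$ of $X-X'$ is not $\delta_0$.

Both $S_n+\Pi_nX\Pi_n^*$ and $S_n+\Pi_nX'\Pi_n^*$ have law $\mu$. By \eqref{eq:FK}, the laws of their differences $\Pi_n(X-X')\Pi_n^*$ are tight. Therefore $T_\rho(-s)T_\alpha(-s)^n$ is bounded in $n$, by \eqref{eq:tightT} and \eqref{eq:iterT}. For small $s$ we have $T_\rho(-s)\ne0$, and so $T_\alpha(-s)\le1$. Letting $s\downarrow0$ gives $\tau(A)\le1$.

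\medskip\noindent
\textbf{Step 2.} We pass to a bounded multiplier. Realize $X$, of law $\mu$, as an operator affiliated with a diffuse abelian algebra $\mathcal D$ that is free from $(A,B)$. Put
\[
E=\max\{A,1\}^{1/2},\quad C=\min\{A,1\}^{1/2},\quad B'=E^{-1}BE^{-1},\quad K=CXC+B'.
\]
Then $EKE=A^{1/2}XA^{1/2}+B$ has law $\mu$. Since $E\ge1$, Lemma \ref{lem:inertia} gives
\begin{equation}\label{eq:step2}
n_X(t)\ge n_K(t),\qquad t>0 .
\end{equation}

\noindent
\textbf{Step 3.} We show that the large eigenvalues of $CXC$ and of $B'$ cannot cancel. Let $m=\tau(C^2)>0$, and fix $N$ with $3/\sqrt N\le m/4$. Choose $t_0>0$ so large that $n_{|X|}(t_0)\le1/N$ and that $q:=\mathbf 1_{(t_0,\infty)}(|B'|)$ has trace at most $m/2$. Choose a projection $p\in\mathcal D$ of trace $1/N$ with $p\ge\mathbf 1_{(t_0,\infty)}(|X|)$.

The contraction $W=C(1-q)C$ is positive, is free from $p$, and has trace at least $m/2$. By Lemma \ref{lem:compress}, $pWp\ge(m/4)p$. Thus, for vectors $\xi=p\xi$ and $\zeta=q\zeta$,
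\[
\|C\xi+\zeta\|\ge\|(1-q)C\xi\|\ge\tfrac12\sqrt m\,\|\xi\|,\qquad \|\zeta\|\le\|C\xi+\zeta\|+\|\xi\| .
\]
Hence $\|C\xi+\zeta\|^2\ge c(\|\xi\|^2+\|\zeta\|^2)$ for some constant $c\in(0,1)$.

Apply Lemma \ref{lem:inertia} in $M_2(\MM)$, with the trace $\mathrm{Tr}\otimes\tau$, to
\[
e=\begin{pmatrix}p&0\\0&q\end{pmatrix},\qquad
Y=\begin{pmatrix}pX&0\\0&qB'\end{pmatrix},\qquad
Z=\begin{pmatrix}Cp&q\\0&0\end{pmatrix}.
\]
The only nonzero entry of $ZYZ^*$ is $K_0:=CpXC+qB'$. We obtain
\[
n_{K_0}(ct)\ge n_X(t)+n_{B'}(t),\qquad t\ge t_0 .
\]

\noindent
\textbf{Step 4.} We have $K\ge K_0-2t_0$. So for $t\ge t_1:=4t_0/c$, Step 3 and \eqref{eq:step2} give
\[
n_{B'}(t)\le n_X(ct/2)-n_X(t).
\]
Integration against $\mathrm dt/t$ telescopes, and we find
\[
\int_{t_1}^\infty n_{B'}(t)\frac{\mathrm dt}t\le\int_{ct_1/2}^{t_1}n_X(t)\frac{\mathrm dt}t\le\log\frac2c .
\]
The same argument applies to $-X$ and the pair $(A,-B)$. Therefore $\tau(\log^+|B'|)<\infty$.

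Finally, \eqref{eq:FK} and $B=EB'E$ give $n_{|B|}(t^3)\le n_{|B'|}(t)+2n_E(t)$. Since $\tau(\log E)<\infty$ by Step 1, we conclude that $\tau(\log^+|B|)<\infty$.
\end{proof}

\section{Subordination functions: proof of Proposition \ref{prop:sub}}\label{sec:sub}

Put $m=\tau(A)$. The function $\omega(z)$ will be the Denjoy--Wolff point of
\[
\Phi_z(w):=h_\mu(w)+\frac1{\tau\big(AR(z,h_\mu(w))\big)},\qquad z,w\in\Hup .
\]
Indeed, $\Phi_z(\omega(z))=\omega(z)$ is exactly the second relation in \eqref{eq:sub}.

Let $A^{(n)}$, $B^{(n)}$ and $X^{(n)}$ be obtained from $A$, $B$ and $X$ by removing the spectrum outside $[-n,n]$. We take $n$ so large that $A^{(n)}\ne0$, and mark the objects built from these operators with the superscript $(n)$. The resolvent identity and bounded convergence show that, if $f_n\to f$ in $\CC^-\cup\RR$, then
\begin{equation}\label{eq:approx}
\tau\big(R^{(n)}(z,f_n)\big)\to\tau(R(z,f)),\qquad \tau\big(A^{(n)}R^{(n)}(z,f_n)\big)\to\tau(AR(z,f)).
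\end{equation}

\begin{lemma}\label{lem:self}
The map $(z,w)\mapsto\Phi_z(w)$ is analytic, and $\Im\Phi_z(w)\ge\Im z/m$. For large $y$, the map $\Phi_{\iu y}$ has a fixed point in $\Hup$, and this point is $(\iu y/m)(1+o(1))$.
\end{lemma}

\begin{proof}
Write $R=R(z,f)$. Since $\Im R=-R(\Im z+|\Im f|A)R^*$, we have
\[
-\Im\tau(AR)=\Im z\,\|A^{1/2}R\|_2^2+|\Im f|\,\|A^{1/2}RA^{1/2}\|_2^2>0 ,
\]
where the last term is omitted when $f$ is real. The Cauchy--Schwarz inequality gives $|\tau(AR)|^2\le m\|A^{1/2}R\|_2^2$ and $|\tau(AR)|\le\|A^{1/2}RA^{1/2}\|_2$. Hence
\[
\Im\frac1{\tau(AR)}\ge\frac{\Im z}m+|\Im f|,
\]
which is the asserted inequality.

Analyticity is clear for bounded coefficients. In general it follows from Montel's theorem, because $\Phi^{(n)}\to\Phi$ pointwise by \eqref{eq:approx}.

Now let $z=\iu y$ and $|w-z/m|\le y/(2m)$. Uniformly in $w$, we have $f:=h_\mu(w)=o(y)$. Therefore
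\begin{equation}\label{eq:U}
zR-1=\frac{B+fA}{z}\,zR\longrightarrow0\quad\text{in measure},\qquad\|zR\|\le1 .
\end{equation}
By bounded convergence $z\tau(AR)\to m$, so $\Phi_z(w)=(z/m)(1+o(1))$ uniformly on the disk. Rouch\'e's theorem provides the fixed point.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sub}}]
By Lemma \ref{lem:self}, no $\Phi_z$ is onto $\Hup$, and Theorem \ref{thm:DW} (1) applies. It provides the analytic function $\omega$, and the lemma gives its asymptotics. Only the first relation in \eqref{eq:sub} remains to be proved.

\medskip\noindent
\textbf{Case 1: $A$, $B$ and $X$ are bounded.} We use the centring argument of Haagerup \cite{Haa97} and Lehner \cite{Leh01}. By analyticity it suffices to treat $z=\iu y$ with $y$ large. Write $\omega=\omega(z)$, $f=h_\mu(\omega)=O(1)$, $g=G_\mu(\omega)=1/(\omega-f)$ and $R=R(z,f)$. Put
\[
Y=X-f,\qquad Y_0=Y(1-gY)^{-1}=g^{-2}(\omega-X)^{-1}-g^{-1},\qquad W=A^{1/2}RA^{1/2}-g .
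\]
Then $\tau(Y_0)=\tau(W)=0$, $\|Y_0\|=O(1)$ and $\|W\|=O(1/y)$. From $1-(g+W)Y=(1-WY_0)(1-gY)$ we obtain
\begin{align*}
\big(z-B-A^{1/2}XA^{1/2}\big)^{-1}
&=R+RA^{1/2}\,Y\big(1-(g+W)Y\big)^{-1}A^{1/2}R\\
&=R+\sum_{k\ge0}RA^{1/2}\,Y_0(WY_0)^kA^{1/2}R .
\end{align*}
The $k$-th summand has trace $\tau(Y_0(WY_0)^kQ)$, where $Q=A^{1/2}R^2A^{1/2}$. Splitting $Q$ into its mean and its centred part produces two alternating products of centred elements. Both have trace zero by freeness, so $G_{\Theta\mu}(z)=\tau(R)$.

\medskip\noindent
\textbf{Case 2: general operators.} Fix $z\in\Hup$. Since $\Phi_z^{(n)}\to\Phi_z$ pointwise, Theorem \ref{thm:DW} (2) gives $\omega^{(n)}(z)\to\omega(z)\in\Hup$. The functions $h_\mu^{(n)}$ converge to $h_\mu$ locally uniformly, so $f^{(n)}\to f$. Also, $(A^{(n)})^{1/2}X^{(n)}(A^{(n)})^{1/2}+B^{(n)}$ converges in measure to $A^{1/2}XA^{1/2}+B$. The relation of Case 1 therefore passes to the limit by \eqref{eq:approx}.
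\end{proof}

\section{Tails in the critical case}\label{sec:tails}

In Section \ref{sec:ode} and in the proof of Theorem \ref{thm:tails} we work under the hypotheses of that theorem. Put
\[
\lambda(y)=\int\frac{x^2}{x^2+y^2}\di\beta(x)=-\Re\Psi_\beta(\iu y)\le\ell(y).
\]
Since $\beta(\{|x|>y\})\le2\lambda(y)$, the operator $|B|$ has a finite moment of some positive order. By Theorem \ref{thm:existence} there is a unique perpetuity $\mu$. We abbreviate $\Psi=\Psi_\mu$. Throughout, $z=\iu y$ and $y\to\infty$.

\subsection{An asymptotic differential equation}\label{sec:ode}

Put $U_0=z(z-B)^{-1}$ and $V_0=U_0-1$. Then $\tau(V_0)=\Psi_\beta(z)$ and $\|V_0\|_2^2=\lambda(y)$. The first lemma says that the dependence between $A$ and $B$ is negligible.

\begin{lemma}\label{lem:decouple}
We have $\tau(AV_0)=o\big(\sqrt{\ell(y)}\big)$.
\end{lemma}

\begin{proof}
Suppose first that $\tau(B^2)=\infty$, so that $y^2\lambda(y)\to\infty$. With $e_M=\mathbf 1_{(M,\infty)}(|B|)$ we have
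\[
|\tau(AV_0)|\le\frac My+\|e_MA\|_2\sqrt{\lambda(y)} .
\]
Divide by $\sqrt{\lambda(y)}$, let $y\to\infty$, and then let $M\to\infty$.

Suppose now that $\tau(B^2)<\infty$. Then $z\tau(AV_0)=\tau(ABU_0)\to\tau(AB)$. If $\tau(B)\ne0$, the claim follows from $\ell(y)\sim|\tau(B)|/y$. If $\tau(B)=0$, it follows from $\tau(AB)=0$ and $\ell(y)\sim\tau(B^2)/y^2$.
\end{proof}

\begin{proposition}\label{prop:ode}
As $y\to\infty$,
\begin{equation}\label{eq:ode}
v\,z\Psi'(z)\Psi(z)=\Psi_\beta(z)+o\big(|\Psi(z)|^2+\ell(y)\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:sub} to $\mu=\Theta\mu$. Write
\[
\omega=\omega(z),\quad f=h_\mu(\omega),\quad\varphi=f/z,\quad U=zR(z,f),\quad V=U-1 .
\]
We have $\omega\sim z$ and $\varphi\to0$. By \eqref{eq:U}, both $V$ and $V_0$ tend to $0$ in measure and are bounded in norm by $2$. The relations \eqref{eq:sub} become
\begin{equation}\label{eq:three}
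\Psi(z)=\tau(U)-1,\qquad\Psi(\omega)=fG_\mu(\omega)=\varphi\,\tau(AU),\qquad\frac\omega z=\varphi+\frac1{\tau(AU)} ,
\end{equation}
and the resolvent identity reads
\begin{equation}\label{eq:resolvent}
U=U_0+\varphi\,U_0AU .
\end{equation}

\noindent
\textbf{Step 1: local bounds for $\Psi$.} The function $N(w)=w\Psi(w)$ maps $\Hup$ into $\CC^-\cup\RR$. For $|w-z|\le y/2$, the Schwarz--Pick lemma gives
\[
|N(w)-N(z)|\le\tfrac13\big|N(w)-\overline{N(z)}\big| .
\]
Hence $|N(w)-N(z)|\le|N(z)|$, and so $|\Psi(w)|\le4|\Psi(z)|$. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
\Psi'(w)=O(|\Psi(z)|/y),\qquad\Psi''(w)=O(|\Psi(z)|/y^2)\qquad\text{for }|w-z|\le y/4 .
\end{equation}
In particular $\Psi(\omega)=\Psi(z)(1+o(1))$. Since $\tau(AU)\to1$, the second relation in \eqref{eq:three} gives $\varphi=\Psi(z)(1+o(1))$.

\medskip\noindent
\textbf{Step 2: the increment of $\Psi$.} Take the trace in \eqref{eq:resolvent} and use \eqref{eq:three}. This gives the exact identity
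\[
\Psi(z)-\Psi(\omega)=\Psi_\beta(z)+\varphi\,\tau(V_0AU).
\]
Here $\tau(V_0AU)=\tau(AV_0)+\tau(V_0AV)$. The first term is $o(\sqrt\ell)$ by Lemma \ref{lem:decouple}. The second is at most $\sqrt\lambda\,\|AV\|_2=o(\sqrt\ell)$ in modulus. Therefore
\begin{equation}\label{eq:increment}
\Psi(z)-\Psi(\omega)=\Psi_\beta(z)+o\big(|\Psi(z)|\sqrt\ell\big).
\end{equation}

\noindent
\textbf{Step 3: the displacement of $\omega$.} Multiply \eqref{eq:resolvent} by $A$ and take the trace. Both $AU_0$ and $AU$ tend to $A$ in $L^2(\tau)$, so
\[
\tau(AU)=1+\tau(AV_0)+\varphi\,\tau(AU_0AU)=1+(1+v)\varphi+o\big(|\varphi|+\sqrt\ell\big).
\]
The third relation in \eqref{eq:three} now gives
\[
1-\frac\omega z=v\Psi(z)+o\big(|\Psi(z)|+\sqrt\ell\big).
\]
By Taylor's formula and \eqref{eq:cauchy},
\begin{align*}
\Psi(z)-\Psi(\omega)&=z\Psi'(z)\Big(1-\frac\omega z\Big)+O\Big(|\Psi(z)|\,\Big|1-\frac\omega z\Big|^2\Big)\\
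&=v\,z\Psi'(z)\Psi(z)+o\big(|\Psi(z)|^2+\ell\big).
\end{align*}
Comparison with \eqref{eq:increment} proves \eqref{eq:ode}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:tails} and Corollary \ref{cor:kesten}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tails}}]
Put $P(y)=\Psi(\iu y)^2$. Equation \eqref{eq:ode} states that
\begin{equation}\label{eq:P}
yP'(y)=\frac2v\Psi_\beta(\iu y)+o\big(|P(y)|+\ell(y)\big).
\end{equation}
This relation alone does not exclude a slowly varying $P$. However, Corollary \ref{cor:apriori} gives $P(y)=O(y^{-p})$ for some $p>0$.

Fix $0<\eta<\min\{p,\gamma\}$. For large $y$, \eqref{eq:P} implies $y|P'|\le\eta|P|+C\ell$ with a constant $C$. Hence
\[
\big(y^\eta|P(y)|\big)'\ge-Cy^{\eta-1}\ell(y)\qquad\text{for almost every large }y .
\]
Since $y^\eta P(y)\to0$, integration from $y$ to $\infty$ and Karamata's theorem \cite{BGT87} give
\[
y^\eta|P(y)|\le C\int_y^\infty s^{\eta-1}\ell(s)\di s=O\big(y^\eta\ell(y)\big).
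\]
So $P=O(\ell)$, and the error term in \eqref{eq:P} is $o(\ell)$. We integrate \eqref{eq:P} once more and use \eqref{eq:type}:
\[
P(y)=\frac2v\int_y^\infty\big(e^{\iu\vartheta}+o(1)\big)\ell(s)\frac{\mathrm ds}s\sim\frac{2e^{\iu\vartheta}}{\gamma v}\,\ell(y).
\]
Because $\Re\Psi(\iu y)\le0$ and $|\vartheta/2|\le\pi/4$, the square root must be the one in \eqref{eq:root}. Finally, \eqref{eq:tails} follows from Lemma \ref{lem:tauber} with $a=\gamma/2$, $\theta=\vartheta/2$ and $k=\sqrt{2\ell/(\gamma v)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:kesten}}]
(1) We have $\Psi_\beta(\iu y)\sim\tau(B)/(\iu y)$. Thus $\gamma=1$, $\ell(y)\sim|\tau(B)|/y$, and $\vartheta=\pm\pi/2$ according to the sign of $\tau(B)$. Substitute these values in \eqref{eq:tails}.

\medskip\noindent
(2) Put $x=\tau(AB)/v$ and $\widetilde B=B+x(1-A)$. Then
\[
\tau(\widetilde B)=\tau(A\widetilde B)=0,\qquad\tau(\widetilde B^2)=\Var(B)-\frac{\Cov(A,B)^2}{v}.
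\]
By \eqref{eq:shift}, the perpetuity of $(A,\widetilde B)$ is a translate of $\mu$, and translation does not affect the limits in question. If $\widetilde B=0$, the pair is degenerate, $\mu$ is a point mass and all three expressions vanish. Otherwise $\widetilde B$ is of stable type $(2,0)$ with $\ell(y)\sim\tau(\widetilde B^2)/y^2$. Then \eqref{eq:tails} gives the positive limit $\pi^{-1}(\tau(\widetilde B^2)/v)^{1/2}$ for both tails.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:RV}
Suppose that $\beta(\{\pm x>t\})/L(t)\to p_\pm$, where $L$ varies regularly with index $-\gamma$ and $p_++p_->0$. Let either $0<\gamma<1$, or $1<\gamma<2$ and $\tau(B)=0$. The standard Abelian theorems \cite{BGT87} give
\[
-\Psi_\beta(\iu y)\sim\frac{\pi\gamma}2\Big(\frac{p_++p_-}{\sin(\pi\gamma/2)}+\iu\,\frac{p_+-p_-}{\cos(\pi\gamma/2)}\Big)L(y).
\]
So Theorem \ref{thm:tails} applies, and the tails of $\mu$ have total order $\sqrt{L(t)}$.

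Take $1<\gamma<2$ and $p_-=0$, which allows $B$ to be bounded below. Then $\vartheta=\pi\gamma/2-\pi$, and \eqref{eq:tails} gives
\[
\lim_{t\to\infty}\frac{\mu((t,\infty))}{\mu((-\infty,-t))}=-\cos\frac{\pi\gamma}2\in(0,1).
\]
Thus both tails of the perpetuity are heavy, and the larger one lies on the side where $B$ is light.
\end{example}

\begin{example}
Let $N\ne0$ be a strictly upper triangular matrix with $\Im N\le1$. Put $A=1-\Im N$ and $B=\Re N$ in the matrix algebra with its normalized trace. The standard Cauchy law $\mu$ has $h_\mu\equiv-\iu$, so Proposition \ref{prop:sub} gives
\[
G_{\Theta\mu}(z)=\tau\big((z+\iu-N)^{-1}\big)=\frac1{z+\iu}.
\]
Hence $\mu$ is the perpetuity. On the other hand, $\tau(N)=\tau(N^2)=0$ implies $\tau(A)=1$, $\tau(B)=0$, $\Var(A)=\Var(B)$ and $\Cov(A,B)=0$. Corollary \ref{cor:kesten} (2) then gives the constant $1/\pi$, in agreement with the Cauchy tails.
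\end{example}

\end{document}
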